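\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Estimating the effective number of unseen species:\\
The $\log n$ law and where it ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much more will a larger sample reveal? For the number of distinct
species the answer is known: $n$ observations predict the number of
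discoveries in $t\cdot n$ further ones precisely when $t=o(\log n)$. This
law concerns a sum over species, and treats any two species as unrelated.

We study the \emph{effective} number of species, defined from a positive
semidefinite kernel by a quadratic program over the whole sample. It is the
species count for the identity kernel, the Leinster--Meckes maximum diversity
for a kernel that measures similarity, and the optimal value of a support
vector machine for labelled data.

We prove that the $\log n$ law holds for \emph{every} nonnegative kernel and
every distribution. One polynomial-time estimator, which sees only the
pairwise similarities, is consistent for all $t=o(\log n)$, and no estimator
reaches further.

We also prove that when the kernel may be negative, consistent prediction is
impossible for \emph{every} fixed $t>0$. The same construction shows that the
learning curves of support vector machines and logistic regression cannot be
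extrapolated without assumptions. However large $n$ is, $n$ examples cannot
tell whether a constant multiple of $n$ will bring the loss close to zero, or
whether no linear predictor is appreciably better than the trivial one.
\end{abstract}

\section{Introduction}

Deciding whether to collect more data requires a forecast of what the data
will contain. The classical form of this question is due to Fisher, Corbet,
and Williams~\cite{FCW}: given $n$ independent draws from an unknown
population, predict how many new species will appear in $m=tn$ more. Good and
Toulmin~\cite{GT} solved it for $t\le1$, and Efron and Thisted~\cite{ET}
proposed a heuristic for larger $t$. Orlitsky, Suresh, and Wu~\cite{OSW}
proved that prediction with vanishing normalized error is possible if and only
if $t=o(\log n)$. The positive half was also obtained by Valiant and
Valiant~\cite{VV}. We call this the \emph{$\log n$ law}.

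Later work sharpened the rate~\cite{PW,Eri}, and treated several
populations~\cite{RVZ}, multiplicities~\cite{HL}, power-law tails~\cite{FN},
and set-valued observations~\cite{Eri}. In all of it the target is a sum with
one term per species.

A count is often a poor measure of what has been found. Ten nearly identical
strains add less than ten unrelated organisms, and when the observations are
molecules, images, or texts, no two may coincide. Ecologists therefore measure
richness through a kernel $K(x,y)$ that expresses how alike two specimens
are~\cite{SP,LC,LM}. For a sample $x^s=x_1,\dots,x_s$, define its
\emph{effective number of species} by
\begin{equation}\label{eq:D}
D(x^s)=\max_{\alpha\in[0,1]^s}\Big\{2\sum_i\alpha_i-\sum_{i,j}\alpha_i\alpha_jK(x_i,x_j)\Big\}.
\end{equation}
If $K(x,y)=\one_{x=y}$, a species of total weight $a$ contributes $2a-a^2$,
so $D$ is the number of distinct species. For a similarity measure, $D$ is the
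\emph{maximum diversity} of Leinster and Meckes~\cite{LM}. For labelled data
it is the optimal value of the support vector machine~\cite{CV}. Fisher's
question then asks us to predict
\[
U=D(X^{n+m})-D(X^n)
\]
from $X^n$.

The techniques for counting species reduce to approximating a function of one
variable, the abundance of a single species. They do not apply
to~\eqref{eq:D}. The weight of each specimen depends on the weights of the
specimens that resemble it, and for large $t$ almost all of those are unseen.
It is not evident that $U$ can be predicted even at $t=1$, and we know of no
earlier distribution-free guarantee. We show that the answer turns on the sign
of the kernel. For nonnegative kernels the whole $\log n$ range survives. For
signed kernels even the Good--Toulmin range is lost.

\section{Approach and results}

A \emph{kernel} is a measurable, symmetric, positive semidefinite function
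with $K(x,x)\le1$. It is a \emph{similarity kernel} if in addition
$K(x,y)\ge0$ for all $x,y$. We write $M=n+m$ for the final sample size.

\subsection{The scaled tree estimator}

Let $Z$ be the similarity matrix of the full sample $X^M$, most of which is
unobserved. The mean of a polynomial in the entries of $Z$ can be
extrapolated from a small sample to a large one, at a cost exponential in the
degree. We can therefore afford degree $c\log n$. A greedy pass over half of
the observed data discards a region that contributes little to $D$, and leaves
row sums of at most $\Delta\asymp(1+t)\log n$. To reach $t\asymp\log n$ we
must then approximate the value of the quadratic program by a polynomial of
degree $O(\sqrt\Delta)$.

Unrolling an iterative solver does not give this, because the number of
iterations grows with $\Delta$ and the degree multiplies at each one. Instead
we first rescale the sample by the solution $g$ of
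\begin{equation}\label{eq:qve}
g_i=\frac1{1+\eta\,(Zg)_i},
\end{equation}
for a small constant $\eta$. This scaling barely changes the optimal value,
and it reduces all row sums to at most $1/\eta$, after which a constant number
of iterations suffices. Although \eqref{eq:qve} is nonlinear, its solution is
a resolvent entry of a linear operator on a tree. Chebyshev approximation
therefore applies to it and gives degree $O(\sqrt\Delta)$. The resulting
estimator is a linear combination of weighted counts of trees in the sample.
These counts play the part of the prevalences in the Good--Toulmin formula.

\subsection{Main results}

We measure performance by the worst-case normalized error
\[
\cE_{n,t}(K)=\inf_{\hat U}\sup_P\frac{\EE|\hat U(X^n)-U|}{n+m}.
\]

\begin{Theorem}\label{thm:upper}
For every $\eps>0$ there are $c,n_*>0$ with the following property. For all
$n\ge n_*$ and $t\le c\log n$, there is an estimator $\hat U$, depending only
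on the matrix $(K(X_i,X_j))_{i,j\le n}$, such that
\[
\EE|\hat U-U|\le\eps\,(n+m)
\]
for every similarity kernel $K$ and every distribution $P$.
\end{Theorem}

For fixed $\eps$ the estimator runs in polynomial time. Together with the
lower bound of~\cite{OSW}, the theorem determines how far one can predict.

\begin{Corollary}\label{cor:law}
As $n\to\infty$, the supremum of $\cE_{n,t}(K)$ over all similarity kernels
tends to zero if and only if $t=o(\log n)$.
\end{Corollary}

Nonnegativity cannot be dropped. Let $K_{\rm lin}$ be the inner product on the
unit ball of $\ell_2$.

\begin{Theorem}\label{thm:signed}
For every fixed $t>0$ and $m=\lceil tn\rceil$,
\[
\liminf_{n\to\infty}\cE_{n,t}(K_{\rm lin})>0.
\]
\end{Theorem}

The obstruction extends to the test loss. Below, $P$ is a distribution of
labelled examples $(X,Y)$ with $\|X\|\le1$ and $Y=\pm1$.

\begin{Theorem}\label{thm:learn}
There is a universal $c>0$ such that for every $\eps\in(0,1/2)$ and all large
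$n$ there are two priors on $P$ with the following properties.
\begin{enumerate}
\item The two resulting laws of $n$ examples are at total variation distance
$o(1)$.
\item For every $P$ from the first prior, some unit vector $w$ satisfies
$Y\ip wX\ge c\sqrt{\eps/n}$ almost surely.
\item For every $P$ from the second prior, every vector $w$, and every convex
$\ell\ge0$,
\[
\EE\,\ell(Y\ip wX)\ge(1-\eps)\,\ell(0).
\]
\end{enumerate}
\end{Theorem}

Call $\ell$ a \emph{margin loss} if it is convex, Lipschitz, and
nonincreasing, with $\ell(0)=1$ and $\ell(+\infty)=0$. The hinge loss and the
logistic loss in bits are examples. Let $w_M$ minimize
$\lambda\|w\|^2+\sum_{i\le M}\ell(Y_i\ip w{X_i})$, and let $R(M)$ be its
expected loss on a new example. This is the \emph{learning curve}.

\begin{Corollary}\label{cor:curve}
For every margin loss and all $\lambda,\eps>0$ there is a constant $C$ such
that, for all large $n$ and all $M\ge Cn$, every estimator $\hat R$ based on
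$n$ examples has
\[
\sup_P\EE|\hat R-R(M)|\ge\tfrac12-\eps .
\]
Moreover, as $\gamma\to0$, estimating
$\min_{\|w\|\le1/\gamma}\EE\,\ell(Y\ip wX)$ with mean absolute error $1/4$
takes $\Theta(\gamma^{-2})$ examples. This many also suffice to find a $w$
with excess loss at most $1/4$.
\end{Corollary}

Table~\ref{tab} collects the results. Its last row shows that positive
semidefiniteness cannot be dropped either.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
$K$ & Meaning of $D$ & Consistent prediction & Reference\\ \hline
Identity & Number of species & iff $t=o(\log n)$ & \cite{OSW}\\
Semidefinite, nonnegative & Maximum diversity & iff $t=o(\log n)$ & Corollary~\ref{cor:law}\\
Semidefinite, signed & Support vector objective & for no fixed $t>0$ & Theorem~\ref{thm:signed}\\
Indefinite, $\{0,1\}$-valued & Independence number & fails at bounded $t$ & Proposition~\ref{prop:indef}\\ \hline
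\end{tabular}
\caption{How far the effective number of species can be predicted.}\label{tab}
\end{table}

Theorem~\ref{thm:upper} identifies the range of $t$, but not the optimal error
within that range. Our proof gives $c=\exp(-\eps^{-O(1)})$, so its error decays
far more slowly than the $n^{-\Theta(1/t)}$ available for the identity kernel.
We have not tested the estimator on data.

Section~\ref{sec:models} describes the models and related problems, and
Section~\ref{sec:prelim} collects preliminaries. Theorem~\ref{thm:upper} is
proved in Section~\ref{sec:upper}, and the remaining results in
Section~\ref{sec:lower}.

\section{Statistical models}\label{sec:models}

Throughout, $X_1,X_2,\dots$ are independent with an unknown law $P$, and the
sample sizes are fixed. Three kinds of data fit definition~\eqref{eq:D}.

\begin{description}
\item[Unrelated species:] $K(x,y)=\one_{x=y}$. This is the multinomial model
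of~\cite{GT,OSW}.

\item[Similar species:] $K\ge0$ and $K(x,x)=1$. Examples are the Gaussian,
Laplace, and Jaccard kernels, and the fraction of evolutionary history shared
in an ultrametric phylogeny. A maximizer of~\eqref{eq:D} over all
$\alpha\ge0$ has $(Z\alpha)_i=1$ whenever $\alpha_i>0$, so the constraint
$\alpha_i\le1$ is inactive. Optimizing the scale of $\alpha$ gives
$D=1/\min_pp^\top Zp$ over probability vectors $p$. By~\cite{LM}, this is the
largest diversity of any community made of the sampled specimens, for every
order of the diversity indices of~\cite{LC}.

\item[Labelled examples:] $K((x,y),(x',y'))=yy'\ip x{x'}$ with labels $\pm1$.
Then \eqref{eq:D} is twice the dual of the soft-margin support vector machine
without intercept.
\end{description}

A related problem is to estimate the best achievable loss without learning a
good predictor. On an unstructured finite domain this is easier than learning
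by a logarithmic factor~\cite{JHFW}. Kong and Valiant~\cite{KV} obtained
polynomial savings for linear regression under distributional assumptions, and
for classification in a Gaussian logistic model. They asked about more general
losses, and expected classification to need strong assumptions.
Corollary~\ref{cor:curve} shows that under a norm bound alone the saving is at
most a constant factor. Reductions from counting species, such as those
in~\cite{BFH}, lose a logarithmic factor and so cannot show this. For the
practice of extrapolating learning curves, see the survey~\cite{VL}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Products of vectors are entrywise, and $\one$ is the
all-ones vector. We identify points with their feature vectors, so that
$K(x,y)=\ip xy$ and $\|x\|\le1$. For a kernel matrix $Z$ put
$J(\alpha)=2\one^\top\alpha-\alpha^\top Z\alpha$, and write $D(Z)$ for the
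maximum of $J$ on the unit cube. We use the Efron--Stein inequality in the
form $\Var G\le\sum_i\EE(G-G_i)^2$, where $G_i$ is any function that does not
involve the $i$th observation.

\begin{Lemma}\label{lem:basic}
For any kernel,
\begin{equation}\label{eq:primal}
D(x^s)=\min_w\Big\{\|w\|^2+2\sum_i\big(1-\ip w{x_i}\big)_+\Big\}\in[0,2s].
\end{equation}
For a similarity kernel and a sample split into two parts $S$ and $S'$,
\[
D(S)\le D(S\cup S')\le D(S)+D(S'),
\]
and $\Var D(X^s)\le4s$.
\end{Lemma}
\begin{proof}
Write $-\|\sum\alpha_ix_i\|^2=\min_w\{\|w\|^2-2\ip w{\sum\alpha_ix_i}\}$ and
exchange the minimum and the maximum to get~\eqref{eq:primal}. The next two
inequalities follow by padding $\alpha$ with zeros and by dropping the
nonnegative cross term. They show that deleting a point changes $D$ by at most
$2$, and the variance bound follows.
\end{proof}

For a finite tree $T$ with $|T|$ edges and a symmetric $s\times s$ matrix $Z$,
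let
\[
\hom(T,Z)=\sum_{\psi:V(T)\to[s]}\ \prod_{uv\in E(T)}Z_{\psi(u)\psi(v)}.
\]
If $T$ is rooted, $\hom_i(T,Z)$ is the part of this sum in which the root is
mapped to $i$. If $Z$ is nonnegative with row sums at most $d$, summing out
the leaves one at a time gives
\begin{equation}\label{eq:hom}
\hom_i(T,Z)\le d^{|T|}.
\end{equation}

Fix a scale $\Delta\ge1$. A \emph{tree vector} is a map
\[
Z\mapsto\Big(\sum_Tc_T\,\Delta^{-|T|}\hom_i(T,Z)\Big)_{i\le s},
\]
where the sum is finite and the coefficients depend on neither $Z$ nor $s$.
Its \emph{degree} is the largest $|T|$ that appears, and its \emph{weight} is
$\sum|c_T|$. The sum of its entries is a \emph{tree polynomial}, with the same
degree and weight.

The vector $\one$ is a tree vector, and so are linear combinations of tree
vectors. The product of two tree vectors is obtained by gluing roots, so
degrees add and weights multiply. Multiplication by $Z$ attaches a new root,
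which adds one to the degree and multiplies the weight by $\Delta$.

\section{Results for similarity kernels}\label{sec:upper}

We first approximate $D$ by a tree polynomial, then reduce the problem to
bounded row sums, and finally extrapolate the tree counts. In
Sections~\ref{sec:scale} and~\ref{sec:approx}, a matrix is
\emph{$\Delta$-admissible} if it is positive semidefinite and entrywise
nonnegative, with row sums at most $\Delta$.

\subsection{Why truncating the row sums does not work}

For the identity kernel, few species can be very common, so deleting all
points with a large row sum changes $D$ little. This fails in general. Take
orthonormal $e_0,\dots,e_s$ and $\theta=s^{-1/2}$. Let the sample consist of
the $s$ vectors $\sqrt{1-\theta^2}\,e_i+\theta e_0$ and of $s$ copies of
$e_0$. Every row sum is at least $\sqrt s$. Yet weight $1/2$ on each of the
first $s$ points shows that $D\ge s/2$. A point is redundant only if it
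resembles points that are not themselves redundant, which leads
to~\eqref{eq:qve}.

\subsection{Smoothing by self-consistent scaling}\label{sec:scale}

Equation~\eqref{eq:qve} is the quadratic vector equation of random matrix
theory, where the representation below is well known~\cite{AEK}. It is also
close to the theory of matching polynomials~\cite{HeL,God}. We include the
short proof. Define
\begin{equation}\label{eq:catalan}
\mu_0=\one,\qquad \mu_{l+1}=\sum_{a+b=l}\mu_a\,(Z\mu_b).
\end{equation}
By the Catalan recursion, $\mu_l$ is a tree vector of degree $l$ and weight at
most $(4\Delta)^l$.

\begin{Lemma}\label{lem:qve}
If $Z$ is $\Delta$-admissible, there are probability measures $\nu_i$ on
$[0,4\Delta]$ with $\int x^l\,d\nu_i=(\mu_l)_i$ for all $l$. For every
$\eta>0$, the numbers $g_i=\int(1+\eta x)^{-1}d\nu_i\in(0,1]$
satisfy~\eqref{eq:qve}.
\end{Lemma}
\begin{proof}
Take an orthonormal basis $(e_v)$ indexed by the nonempty finite words over
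$[s]$. For a word $v$ ending in $i$, set
$Be_v=\sum_j\sqrt{Z_{ij}}\,e_{vj}$. Distinct basis vectors have orthogonal
images, so $\|B\|^2\le\Delta$. Let $\nu_i$ be the spectral measure of
$(B+B^*)^2$ at the one-letter word $i$. It is supported on $[0,4\Delta]$, and
its $l$th moment is the weighted number of closed walks of length $2l$ from
$i$ in the tree of words. Splitting a walk at its first return
gives~\eqref{eq:catalan}.

For small $\eta$ we have $g=\sum_l(-\eta)^l\mu_l$, and \eqref{eq:catalan}
becomes $g=\one-\eta\,g\,(Zg)$. Both sides are analytic in $\eta>0$, so the
identity holds for all such $\eta$.
\end{proof}

\begin{Lemma}\label{lem:weights}
Let $\eta,\delta\in(0,1/2)$ and $\Delta\ge1$. There is a tree vector $\omega$
of degree $k_0=O(\sqrt\Delta\log(1/\delta))$ and weight $e^{O(k_0)}$ such that,
for every $\Delta$-admissible $s\times s$ matrix $Z$:
\begin{enumerate}
\item $\omega\in[0,1]^s$, and $W=\diag(\omega)Z\diag(\omega)$ has row sums at
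most $1/\eta$;
\item $\displaystyle\max_{\beta\in[0,1]^s}J(\omega\beta)\ge D(Z)-(2\sqrt{2\eta}+4\delta)\,s$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mathsf T_{k_0}$ be the Chebyshev polynomial of degree $k_0$, and put
\[
r(x)=\frac{\mathsf T_{k_0}\big(1-x/(2\Delta)\big)}{\mathsf T_{k_0}\big(1+1/(2\eta\Delta)\big)},
\qquad
p(x)=\frac{1-r(x)}{(1+\delta)(1+\eta x)}=\sum_lp_lx^l .
\]
Since $r(-1/\eta)=1$, the function $p$ is a polynomial. Since
$\mathsf T_k(1+y)\ge\frac12(1+\sqrt{2y})^k$, a $k_0$ of the stated order gives
$|r|\le\delta$ on $[0,4\Delta]$. On that interval,
\[
\frac{1-2\delta}{1+\eta x}\le p(x)\le\frac1{1+\eta x}.
\]
Set $\omega=\sum_lp_l\mu_l$. By Lemma~\ref{lem:qve}, $\omega_i=\int p\,d\nu_i$,
so
\begin{equation}\label{eq:mult}
(1-2\delta)g\le\omega\le g .
\end{equation}
The weight of $\omega$ is at most $\sum|p_l|(4\Delta)^l$. This is
$e^{O(k_0)}$: the polynomial $p(4\Delta y)$ is bounded by $1$ on $[0,1]$, so
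its coefficients in the basis $\mathsf T_j(2y-1)$ are at most $2$ in absolute
value, and the coefficients of $\mathsf T_j(2y-1)$ have absolute sum
$\mathsf T_j(3)\le6^j$.

By~\eqref{eq:qve}, $\eta g_i(Zg)_i=1-g_i\le1$. With~\eqref{eq:mult} this
proves the first claim. It also gives $g^\top Zg\le s/\eta$.

For the second claim, let $\alpha$ attain $D(Z)$. Since $J(\alpha)\ge0$, we
have $\alpha^\top Z\alpha\le2s$. As $Z$ is positive semidefinite, the
Cauchy--Schwarz inequality gives
\[
\sum_i\alpha_i(1-g_i)\le\eta\,\alpha^\top Zg
\le\eta\sqrt{2s}\sqrt{s/\eta}=\sqrt{2\eta}\,s .
\]
As $Z$ is nonnegative, replacing $\alpha$ by $\omega\alpha$ cannot increase
the quadratic form. Hence
$J(\omega\alpha)\ge J(\alpha)-2\sum\alpha_i(1-\omega_i)$. Finally,
$1-\omega_i\le1-g_i+2\delta$.
\end{proof}

\subsection{Polynomial approximation of the effective number}\label{sec:approx}

\begin{Lemma}\label{lem:approx}
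For every $\eps\in(0,1)$ there is a constant $C_\eps$ with the following
property. For every $\Delta\ge1$ there is a tree polynomial $F$ of degree at
most $k=C_\eps\sqrt\Delta$ and weight at most $e^k$ such that
\[
|F(Z)-D(Z)|\le\eps s
\]
for every $s$ and every $\Delta$-admissible $s\times s$ matrix $Z$.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lem:weights} with $\eta=\eps^2/200$ and $\delta=\eps/20$.
The concave function
\[
G(\beta)=J(\omega\beta)=2\omega^\top\beta-\beta^\top W\beta
\]
has a maximum over the cube that lies in $[D-2\eps s/5,\,D]$, and
$0\preceq W\preceq I/\eta$. Starting from $\beta=0$, iterate
\[
\beta\leftarrow\operatorname{clip}\big(\beta+\eta(\omega-W\beta)\big),
\]
where $\operatorname{clip}$ projects each entry onto $[0,1]$. This is
projected gradient ascent. The standard bound~\cite[Theorem~3.1]{BT} says that
after $R$ steps $G$ is within $\|\beta^*\|^2/(\eta R)\le s/(\eta R)$ of its
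value at a maximizer $\beta^*$. Take $R=\lceil5/(\eta\eps)\rceil$.

For $\beta$ in the cube, the entries of $\beta+\eta(\omega-W\beta)$ lie in
$[-1,2]$. Replace $\operatorname{clip}$ by a polynomial that maps $[-1,2]$
into $[0,1]$ and is within $\delta'=\eps\eta/(10R)$ of it there, for instance
a Bernstein polynomial. The new iterates stay in the cube. The exact iteration
is nonexpansive in the Euclidean norm, so the new final iterate $\tilde\beta$
is within $R\delta'\sqrt s$ of the exact one. On the cube, the entries of
$\nabla G$ are at most $2/\eta$ in absolute value. The replacement therefore
changes $G$ by at most $2R\delta's/\eta=\eps s/5$, and $F=G(\tilde\beta)$ is
within $\eps s$ of $D$.

Finally, $F$ is the sum of the entries of
$2\omega\tilde\beta-\tilde\beta\,(W\tilde\beta)$. This vector is built from
$\omega$ and $\one$ by linear combinations, products, and multiplications by
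$Z$, whose number and coefficients depend only on $\eps$. Its degree is
therefore $O_\eps(\sqrt\Delta)$, and its weight is
$\exp(O_\eps(\sqrt\Delta))$.
\end{proof}

\subsection{Reduction to bounded row sums}

The next step adapts the degree reduction achieved by the random greedy
algorithm for independent sets~\cite{BFS}. Let $n_0=\lfloor n/2\rfloor$,
$L_0=10\log n$, and $L=12L_0$. Start with $\phi_0=0$. For $i=1,\dots,n_0$,
\emph{select} $X_i$ if $\phi_{i-1}(X_i)<L_0$. If it is selected, set
$\phi_i=\phi_{i-1}+K(\cdot,X_i)$, and otherwise set $\phi_i=\phi_{i-1}$.
Define
\[
A=\{x:\phi_{n_0}(x)<L_0\},\qquad
\kappa(x)=\int_AK(x,y)\,dP(y),\qquad
A'=\{x\in A:\ n\kappa(x)\le L\}.
\]
The set $A$ is known to the statistician, while $A'$ is used only in the
analysis.

\begin{Lemma}\label{lem:pilot}
Every finite sample $S$ outside $A$ has $D(S)\le n/\log n$. Moreover,
$\EE\,P(A\setminus A')\le n^{-10}$.
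\end{Lemma}
\begin{proof}
Let $w$ be the sum of the selected points, divided by $L_0$. Each selection
increases the squared norm of the sum by at most $2L_0+1$. Hence
$\|w\|^2\le n_0(2L_0+1)/L_0^2\le n/\log n$. Outside $A$ we have $\ip wx\ge1$,
so the first claim follows from~\eqref{eq:primal}.

Fix $x$. The increment $\phi_i(x)-\phi_{i-1}(x)$ lies in $[0,1]$. Let $b_i$
be its mean given $X^{i-1}$. The sets $\{\phi_i<L_0\}$ decrease to $A$, so
$b_i\ge\kappa(x)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, the process
$\exp(\frac12\sum_{j\le i}b_j-\phi_i(x))$ is a supermartingale that starts at
$1$. If $x\in A\setminus A'$, then $n_0\kappa(x)>4L_0$ and
$\phi_{n_0}(x)<L_0$, so its final value exceeds $e^{L_0}$. This has
probability at most $n^{-10}$. Now integrate over $x$.
\end{proof}

\subsection{Extrapolating the tree counts}

We now define the estimator. Put $\tau=1+t$ and $\Delta=4\tau L$. Let
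$F=\sum_Tc_T\Delta^{-|T|}\hom(T,\cdot)$ be given by Lemma~\ref{lem:approx}.
If $t\le c\log n$ with $c=c(\eps)$ small enough, then for large $n$,
\begin{equation}\label{eq:k}
k=C_\eps\sqrt{480\,\tau\log n}\le\tfrac1{20}\log n .
\end{equation}
For $s\le n_0$, let $Z_s$ be the similarity matrix of those points among
$X_{n_0+1},\dots,X_{n_0+s}$ that lie in $A$. For a tree with $l$ edges, take
the nodes $s_{l,j}=j\lfloor n_0/(l+1)\rfloor$, $0\le j\le l+1$, and the
Lagrange weights
\[
a_{l,j}=\prod_{i\ne j}\frac{M-s_{l,i}}{s_{l,j}-s_{l,i}} .
\]
Let $\hat D$ be the projection onto $[0,2M]$ of
\begin{equation}\label{eq:est}
\sum_Tc_T\,\Delta^{-|T|}\sum_{j=0}^{|T|+1}a_{|T|,j}\hom\big(T,Z_{s_{|T|,j}}\big),
\end{equation}
and let $\hat U=\hat D-D(X^n)$. There are at most $4^{k+1}$ trees, and each
count is computed by summing out leaves, so the running time is polynomial in
$n$.

The strategy of approximating by a polynomial and estimating it without bias
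is that of~\cite{WY}. For subgraph counts estimated from sampled vertices
see~\cite{KW}, and for combinations of plug-in statistics at several sample
sizes see~\cite{JH,Kol}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:pilot}, with probability at least $1-n^{-9}$ no point used
in~\eqref{eq:est} lies in $A\setminus A'$. Since $\hat D\in[0,2M]$, we may
replace $A$ by $A'$ at a cost of $o(M)$. Condition on $X^{n_0}$. From now on
$Z_s$ is the matrix of those points, among $s$ fresh observations, that lie in
$A'$. This defines it for every $s\le M$. Let $d_s$ be its largest row sum,
with $d_s=0$ if it is empty.

\emph{Row sums.} Let $s\le\sigma n$ with $\sigma\in\{1,\tau\}$. Given a point
of $A'$, its row sum is at most $1$ plus a sum of independent $[0,1]$-valued
variables of total mean at most $\sigma L$. Thus
\[
\EE e^{d_s}\le1+s\,e^{1+(e-1)\sigma L}\le e^{3\sigma L}.
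\]
It follows that $\EE(d_s-3\sigma L)_+^p\le p!$. Hence, for integers
$0\le p\le L$,
\begin{equation}\label{eq:moments}
\EE\,d_s^p\le(4\sigma L)^p,\qquad\text{and}\qquad
\PP(d_M>\Delta)\le e^{-\tau L}\le n^{-120}.
\end{equation}

\emph{Bias.} Group the maps $\psi$ in $\hom(T,Z_s)$ by the partition of $V(T)$
that they induce. A partition with $b$ blocks contributes
$s(s-1)\cdots(s-b+1)$ terms, each with a mean that does not depend on $s$. So
$\EE\hom(T,Z_s)$ is a polynomial in $s$ of degree at most $|T|+1$, and the
mean of~\eqref{eq:est} is exactly $\EE F(Z_M)$.

When $d_M\le\Delta$, Lemma~\ref{lem:approx} gives
$|F(Z_M)-D(Z_M)|\le\eps M$. In all cases \eqref{eq:hom} gives
$|F(Z_M)|\le Me^k\max(1,d_M/\Delta)^{\lfloor k\rfloor}$. By the
Cauchy--Schwarz inequality, \eqref{eq:k}, and \eqref{eq:moments}, the event
$d_M>\Delta$ contributes $o(M)$. Therefore
\[
|\EE F(Z_M)-\EE D(Z_M)|\le\eps M+o(M).
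\]

\emph{Variance.} Let $|T|=l$ and $s\le n$. Deleting an observation removes the
maps that send some vertex of $T$ to it. By~\eqref{eq:hom}, their total weight
is at most $(l+1)d_s^l$. The Efron--Stein inequality and~\eqref{eq:moments}
give
\[
\Var\big(\Delta^{-l}\hom(T,Z_s)\big)\le n(l+1)^2(4L/\Delta)^{2l}=n(l+1)^2\tau^{-2l}.
\]
The nodes are at least $n/(4(l+1))$ apart, so
\[
\sum_j|a_{l,j}|\le\sum_{j=0}^{l+1}\frac{(4\tau(l+1))^{l+1}}{j!\,(l+1-j)!}\le(8e\tau)^{l+1}.
\]
The powers of $\tau$ cancel except for one. The standard deviation
of~\eqref{eq:est} is thus at most
\[
e^k(k+1)(8e)^{k+1}\tau\sqrt n=O(Mn^{-1/4}),
\]
by~\eqref{eq:k}.

\emph{Conclusion.} Split a fresh sample of size $M$ into its parts in $A'$, in
$A\setminus A'$, and outside $A$. By Lemmas~\ref{lem:basic}
and~\ref{lem:pilot}, the conditional mean of $D(Z_M)$ differs from the
unconditional mean of $D(X^M)$ by at most $n/\log n+2M\,P(A\setminus A')$.
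This has expectation $o(M)$. Also $\Var D(X^M)\le4M$. Projection onto $[0,2M]$
can only reduce the error, so
\[
\EE|\hat U-U|=\EE|\hat D-D(X^M)|\le\eps M+o(M),
\]
uniformly in $K$, $P$, and $t\le c\log n$. Replace $\eps$ by $\eps/2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Similarity kernels}

\begin{proof}[Proof of Corollary~\ref{cor:law}]
Sufficiency is Theorem~\ref{thm:upper}. For the identity kernel,
\cite[Theorem~2]{OSW} gives universal constants $c_1,c_2,c_3>0$ such that, for
$t\ge c_1$, every estimator has
$\sup_P\EE(\hat U-U)^2\ge c_2m^2n^{-c_3/t}$. There $0\le U\le m$, so we may
assume $|\hat U-U|\le m$. Hence
$\sup_P\EE|\hat U-U|\ge c_2\,m\,n^{-c_3/t}$. This is of order $n+m$ along any
subsequence on which $t/\log n$ is bounded below.
\end{proof}

\subsection{A secret that linear constraints can decode}

The remaining theorems rest on one construction. A bit is encoded in a long
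random word, so that a constant fraction of the letters reveals almost nothing
about it. At the same time, a fixed system of margin constraints tells the two
kinds of words apart, at a small cost in norm. The encoding is Shamir's secret
sharing~\cite{Sha} applied recursively, and the constraints are in the spirit
of linear-programming decoding~\cite{FWK}. The alphabets grow from level to
level, so that the losses at the levels are summable. This is what avoids a
logarithmic factor.

\begin{Lemma}\label{lem:code}
Let $0<p<\rho<1$ and $0<\delta<1$. There is a constant $C_0\ge1$ such that
for all large $N_0$ there exist
\begin{itemize}
\item an integer $N=(1+o(1))N_0$ and two random words $x^0,x^1$ of length $N$
over a finite alphabet,
\item a Euclidean space containing orthonormal vectors $e_{i,a}$, one for each
position $i$ and letter $a$,
\item a vector $f$ in its unit ball and a distribution $Q$ on its unit ball,
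\end{itemize}
with the following properties.
\begin{enumerate}
\item[(a)] If the positions are revealed independently with a common
probability at most $p$, the revealed parts of $x^0$ and $x^1$ are at total
variation distance $O(1/N)$.
\item[(b)] For every value $x$ of $x^1$ and every $S\subset[N]$, there is a
$w$ with
\[
\ip w{e_{i,x_i}}=1\ \ (i\in S),\qquad \|w\|^2\le|S|+\delta N,\qquad
\ip wf\le\rho+\delta,
\]
and $\ip wu\ge1$ for $Q$-almost every $u$.
\item[(c)] For every value $x$ of $x^0$, there is a function
$0\le\alpha_x\le C_0$ with
\[
\EE_{u\sim Q}[\alpha_x(u)\,u]=f-\bar e_x,\qquad\text{where }\
\bar e_x=\frac1N\sum_ie_{i,x_i}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $p'\in(p,\rho)$. Choose a large power of two $q_1\ge256$, and then a much
larger power of two $q_0$, so that
\begin{equation}\label{eq:choice}
p'+\frac2{q_0}+\frac4{q_1}\le\rho,\qquad
\frac4{q_1^3}\le\delta,\qquad
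\frac{8q_1^7}{q_0}\le\delta,\qquad
4q_1^2e^{-2(p'-p)^2q_0}\le\frac1e .
\end{equation}
Put $q_j=2^{j-1}q_1$ for $j\ge1$. Put $k_1=\lceil p'q_0\rceil$, and $k_j=1$
for $j\ge2$. Then
\begin{equation}\label{eq:agree}
\sum_{j\ge1}\frac{k_j+1}{q_{j-1}}\le\rho .
\end{equation}

\emph{The encoding.} Take trees of height
$H=\lceil\log_2\log N_0\rceil+2$. The leaves are at level $0$, and the
children of a node at level $j$ are indexed by the field $\FF_{q_{j-1}}$. One
tree has $e^{O(H^2)}=o(N_0)$ leaves, so a suitable forest has $N=(1+o(1))N_0$
leaves. Let $V_j$ be its number of nodes at level $j$.

Each node at level $j$ holds a symbol in $\FF_{q_j}$. For $j\ge1$, fix an
injection $a\mapsto(a',a'')$ of $\FF_{q_j}$ into $\FF_{q_{j-1}}^2$. Let
$\cC_j(a)$ be the set of value tables, on $\FF_{q_{j-1}}$, of the polynomials
\[
y\mapsto b(y)+y^{k_j}(a'+a''y),\qquad\deg b<k_j .
\]
In a uniformly random table from $\cC_j(a)$, any $k_j$ entries are independent
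and uniform. Tables for different symbols agree in at most $k_j+1$ places.

A node that holds $a$ draws such a table, independently of all other choices,
and gives its entries to its children. The words $x^0$ and $x^1$ are the leaf
symbols when all roots hold $0$ and when all roots hold $1$, respectively.

\emph{Proof of (a).} Call a leaf \emph{exposed} if it is revealed, and a node
at level $j$ exposed if more than $k_j$ of its children are. Fix the revealed
set. By induction on the level, the revealed letters below an unexposed node
have a law that does not depend on its symbol. Indeed, the letters below its
unexposed children do not depend on the symbols of those children, and the
symbols of its exposed children are independent and uniform. It is therefore
enough to bound the probability that some root is exposed.

Let $\pi_j$ be the probability that a node at level $j$ is exposed.
Hoeffding's inequality and~\eqref{eq:choice} give $4q_1^2\pi_1\le1/e$. For
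$j\ge2$ we have $\pi_j\le q_{j-1}^2\pi_{j-1}^2$, and so
$4q_j^2\pi_j\le(4q_{j-1}^2\pi_{j-1})^2$. Thus
$\pi_H\le\exp(-2^{H-1})\le N_0^{-2}$. There are at most $N$ roots, which
proves (a).

\emph{The constraints.} Take an orthonormal vector $e_{v,a}$ for every node
$v$ and every symbol $a$ at its level. Put $h_0=1$ and $h_j=q_j^3$ for
$j\ge1$, and set $f_{v,a}=e_{v,a}/h_j$ for $v$ at level $j$. Let $f$ be the
average of $f_{v,0}$ over the roots. For $v$ at level $j\ge1$, a symbol $a$,
and a table $c\in\cC_j(a)$, define
\[
u_{v,a,c}=\frac{h_j}2\Big(f_{v,a}-\frac1{q_{j-1}}\sum_yf_{vy,\,c(y)}\Big),
\]
where $vy$ is the child of $v$ with index $y$. Since
$h_j^2\le h_{j-1}^2q_{j-1}$, these vectors lie in the unit ball. The
distribution $Q$ picks a level $j\in\{1,\dots,H\}$ with probability
proportional to $2^{-j}$, and then picks $(v,a,c)$ uniformly at that level.

\emph{Proof of (b).} At the leaves set $z_{i,a}=1$ if $i\in S$ and $a=x_i$,
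and $z_{i,a}=0$ otherwise. At level $j\ge1$ set
\[
z_{v,a}=\frac2{h_j}+\max_{c\in\cC_j(a)}\frac1{q_{j-1}}\sum_yz_{vy,\,c(y)} .
\]
Define $w$ by $\ip w{f_{v,a}}=z_{v,a}$. Then $\ip w{u_{v,a,c}}\ge1$ for every
constraint. By induction, at level $j$,
\[
0\le z_{v,a}\le\sum_{r=1}^{j}\frac2{h_r}+
\begin{cases}
1&\text{for every }a,\\[1mm]
\sum_{r=1}^{j}(k_r+1)/q_{r-1}&\text{if $a$ is not the symbol held by $v$}.
\end{cases}
\]
The second case holds because a table for a wrong symbol matches at most
$k_j+1$ of the symbols held by the children. Since
$\sum_{r\ge1}2/h_r\le\delta$ and all roots hold $1$, \eqref{eq:agree} gives
$\ip wf\le\rho+\delta$.

The leaves contribute $|S|$ to $\|w\|^2$. As $z\le2$, level $j\ge1$
contributes at most $4V_jq_jh_j^2=4V_jq_j^7$. Consecutive terms have ratio
$128/q_j\le1/2$, and $V_1=N/q_0$. Their sum is at most
$8Nq_1^7/q_0\le\delta N$.

\emph{Proof of (c).} At each internal node $v$, take the constraint formed by
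the symbol that $v$ holds and the table that it drew. At level $j$, multiply
these constraints by $2/(h_jV_j)$ and add them. The result is the average of
$f_{v,a}$ over the symbols held at level $j$, minus the same average at level
$j-1$. The sum over $j$ telescopes to $f-\bar e_x$, because all roots hold
$0$.

Each constraint at level $j$ has $Q$-probability at least
$2^{-j}/(V_jq_jq_{j-1}^{k_j})$. The required value of $\alpha_x$ on it is thus
at most $2^{j+1}q_jq_{j-1}^{k_j}/h_j$. This is a constant for $j=1$ and is at
most $1$ for $j\ge2$. Set $\alpha_x=0$ on all other constraints.
\end{proof}

In both applications below, $P$ depends on the word $x$ only through one
mixture component, which displays a uniformly random position and its letter.
To apply (a) to $n$ observations, we view them as the beginning of a Poisson
sample of mean $(1+\theta)n$ for a fixed $\theta>0$. That sample has at least
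$n$ points with probability $1-o(1)$, and it reveals the positions
independently.

\subsection{Signed kernels}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Choose $1-e^{-1}<p<\rho<1-e^{-(1+t)}$. Put $\beta=1-e^{-(1+t)}-\rho$ and
$\delta=\beta^2/12$. Apply Lemma~\ref{lem:code} with $N_0$ a small constant
multiple of $n$, small enough that
\begin{equation}\label{eq:small}
N/n\le1/4,\qquad16C_0^2N/M\le\delta^2 .
\end{equation}
Given a word $x$, an observation from $P_x$ is
\begin{itemize}
\item $e_{i,x_i}$, with probability $1/n$ for each position $i$;
\item $-\zeta f$, where $\zeta=2\beta N/M$, with probability $1/2$;
\item a draw from $Q$, with the remaining probability $\pi_Q\ge1/4$.
\end{itemize}
For small $\theta$ we have $1-e^{-(1+\theta)}\le p$. By (a), the laws of $X^n$
under $x=x^0$ and under $x=x^1$ are at distance $o(1)$. Write $\EE_0$ and
$\EE_1$ for the two expectations. Let $S$ be the set of positions that occur
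in $X^M$. Each position belongs to $S$ with probability
$\bar p=1-(1-1/n)^M\ge\rho+\beta$.

Under $x^1$, insert the vector $w$ of (b) into~\eqref{eq:primal}. Only the
copies of $-\zeta f$ incur a loss. Each contributes at most
$2+2\zeta(\rho+\delta)$, and their expected number is $M/2$. Hence
\begin{equation}\label{eq:E1}
\EE_1D(X^M)\le M+N\bar p+\delta N+2\beta N(\rho+\delta).
\end{equation}

Under $x^0$, use the following weights in~\eqref{eq:D}. Give weight $1$ to the
first occurrence of each position and weight $0$ to its repeats. Give weight
$1$ to each copy of $-\zeta f$. Give a draw $u$ from $Q$ the weight
\[
\frac{\beta N}{M\pi_Q}\,\alpha_x(u)\le\frac{4C_0N}M\le1 .
\]
By (c), the weighted sum of the observations of the last two kinds has mean
\[
-\beta Nf+\beta N(f-\bar e_x)=-\beta\sum_ie_{i,x_i}.
\]
Given $x$, it is a sum of $M$ independent vectors of norm at most $4C_0N/M$.
By~\eqref{eq:small}, its deviation $\xi$ from the mean satisfies
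$\EE\|\xi\|^2\le\delta^2N$. The weighted sum of all observations is
\[
\sum_i(\one_{i\in S}-\beta)\,e_{i,x_i}+\xi .
\]
The first term has norm at most $\sqrt N$. So the expected squared norm of the
whole is at most $N(\bar p-2\beta\bar p+\beta^2)+3\delta N$. The expected total
weight is at least $M/2+N\bar p$. Hence
\begin{equation}\label{eq:E0}
\EE_0D(X^M)\ge M+N\bar p+2\beta N\bar p-\beta^2N-3\delta N .
\end{equation}

Subtracting~\eqref{eq:E1} from~\eqref{eq:E0} gives
\[
\EE_0D(X^M)-\EE_1D(X^M)\ge N\big(2\beta(\bar p-\rho)-\beta^2-6\delta\big)\ge\beta^2N/2 .
\]
For any $\hat U$, let $\hat D$ be the projection of $D(X^n)+\hat U$ onto
$[0,2M]$. It is a function of $X^n$, so $|\EE_0\hat D-\EE_1\hat D|=o(M)$.
Therefore
\[
\EE_0|\hat U-U|+\EE_1|\hat U-U|\ge\beta^2N/2-o(M),
\]
and $N/M$ is bounded away from zero.
\end{proof}

\subsection{Learning curves}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
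Apply Lemma~\ref{lem:code} with $p=1/16$, $\rho=\delta=1/8$, and
$N_0=\lceil16\eps n\rceil$, so that $C_0$ is universal. Add a new orthonormal
vector $e_0$, and put
\[
\zeta=\frac{\eps}{12C_0(1-\eps)}\le\frac1{12}.
\]
Given a word $x$, let $u=\zeta e_0$ with probability $1-\eps$. With
probability $\eps/3$ each, let $u$ be
\[
\tfrac12(e_{i,x_i}-e_0)\ \text{ for a uniform $i$},\qquad
\tfrac14e_0-\tfrac12f,\qquad\text{or a draw from }Q .
\]
Let $Y$ be an independent uniform sign and $X=Yu$, so that
$Y\ip wX=\ip wu$. The first prior takes $x=x^1$ and the second takes $x=x^0$.

A Poisson sample of mean $2n$ reveals each position with probability at most
$2n\eps/(3N)<1/16$. The first claim thus follows from (a).

For $x=x^1$, take the vector of (b) with $S=[N]$, and add $\frac34e_0$ to it.
Its squared norm is at most $2N$. Its inner products with the four kinds of
$u$ are at least $3\zeta/4$, $1/8$, $1/16$, and $1$. After normalization, the
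margin is at least $\zeta/(2\sqrt N)\ge c\sqrt{\eps/n}$.

For $x=x^0$, give the four kinds of $u$ the weights $\alpha=1$, $1/C_0$,
$1/C_0$, and $\alpha_x(u)/(2C_0)$. By (c),
\[
\EE[\alpha u]=(1-\eps)\zeta e_0+\frac{\eps}{6C_0}
\Big((\bar e_x-e_0)+(\tfrac12e_0-f)+(f-\bar e_x)\Big)=0 .
\]
Since $0\le\alpha\le1$ and $\ell\ge0$, Jensen's inequality gives, for every
$w$,
\[
\EE\,\ell(\ip wu)\ge\EE[\alpha\,\ell(\ip wu)]\ge(\EE\alpha)\,\ell(0)\ge(1-\eps)\,\ell(0).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curve}]
We use the Rademacher bound for linear classes (see~\cite{BM}). For $s$
examples, the expected supremum over $\|w\|\le B$ of the absolute difference
between the test loss and the average training loss is at most
$C_\ell B/\sqrt s$, where $C_\ell$ depends only on the Lipschitz constant of
$\ell$.

Assume $\eps<1/2$ and take the priors of Theorem~\ref{thm:learn}. Under the
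second, $R(M)\ge1-\eps$. Under the first, scale the separating vector so that
all margins are at least $b$. The training objective of $w_M$ is then at most
$M\vartheta$, where
\[
\vartheta=\ell(b)+\frac{\lambda b^2n}{c^2\eps M}.
\]
So the average training loss of $w_M$ is at most $\vartheta$, and
$\|w_M\|^2\le M\vartheta/\lambda$. Hence
$R(M)\le\vartheta+C_\ell\sqrt{\vartheta/\lambda}$. This is at most $\eps$ once
$b$, and then $M/n$, exceed suitable constants.

The projection of any estimator onto $[0,1]$ has means under the two priors
that differ by $o(1)$. Its two mean absolute errors therefore sum to at least
$1-2\eps-o(1)$, and so do those of the estimator itself. Replacing $\eps$ by
$\eps/2$ proves the first statement.

For the second, take $\eps=1/8$ and $b$ with $\ell(b)\le1/8$. If $n$ is a
sufficiently small constant multiple of $\gamma^{-2}$, the minimal loss over
$\|w\|\le1/\gamma$ is at most $1/8$ under the first prior and at least $7/8$
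under the second. Every estimator then has error at least $3/8-o(1)$.
Conversely, by the Rademacher bound, minimizing the training loss over the
ball with $O(\gamma^{-2})$ examples gives both an estimate of the minimum and
a near-minimizer.
\end{proof}

\subsection{Indefinite similarities}

The last result is a standard argument with graphs of high girth, of the kind
used in property testing~\cite{BOT}.

\begin{Proposition}\label{prop:indef}
Allow $K$ to be any symmetric $\{0,1\}$-valued function with $K(x,x)=1$. There
are constants $c,C>0$ and infinitely many pairs $(n,m)$ with $m\le Cn$ for
which every estimator based on $(K(X_i,X_j))_{i,j\le n}$ has
$\sup_{K,P}\EE|\hat U-U|\ge cn$.
\end{Proposition}
\begin{proof}
Let $K$ be the indicator that two vertices of a graph are equal or adjacent.
By the Motzkin--Straus theorem~\cite{MS}, $D$ is the independence number of
the sampled subgraph. For some fixed $d$ there are arbitrarily large
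$d$-regular graphs $G$ on $N$ vertices with girth $\Omega(\log N)$ and
independence number at most $N/10$~\cite{LPS}. Compare uniform sampling from
two disjoint copies of $G$ with uniform sampling from its bipartite double
cover.

Take $n=\lfloor pN\rfloor$ and $M=10N$. The projection of $X^n$ to $G$ spans a
cycle with probability at most $N\sum_{l\ge\text{girth}}(dp)^l$, which is
$o(1)$ for a small constant $p$. Over a forest the two covers are isomorphic by
a map that preserves fibres. The two laws of the observed matrix are thus at
distance $o(1)$. However, $D(X^M)\le N/5$ for the two copies, while
$\EE D(X^M)\ge(1-e^{-5})N$ for the double cover. Conclude as in the proof of
Theorem~\ref{thm:signed}.
\end{proof}

\end{document}
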